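# The leading Coulomb correction to the differential distributions of the Breit–Wheeler process in relativistic heavy-ion collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiphoton exchange with the colliding nuclei has been predicted to lower dilepton yields by 20–30%, to broaden the pair transverse momentum by about 10%, and to amplify the $\cos4\phi$ modulation. Those predictions rest on a modified photon propagator. We start instead from the Dirac field in the background of two ultrarelativistic nuclei. We obtain in closed form the first non-vanishing Coulomb correction to the fully differential pair distribution at fixed impact parameter, with a controlled remainder. The result includes multiple exchange with both nuclei, holds for any lepton mass, and does not assume that $Z\alpha$ is small. For light leptons, the yield at large transverse momentum is enhanced, and the $\cos4\phi$ amplitude is reduced by the same fraction. Both signs are opposite to the earlier predictions. For grazing collisions of uniformly charged discs, the enhancement is 2.5% at the RHIC momentum threshold and below $10^{-4}$ for LHC dimuons.

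*Keywords:* QED, pair production, Coulomb correction, heavy-ion collisions

## 1. Introduction

The conversion of two photons into a lepton pair was calculated by Breit and Wheeler in 1934 [1]. It is now measured differentially in heavy-ion collisions, where the nuclear Coulomb fields supply the photons [2]. Since $Z\alpha\simeq0.6$ for gold and lead, the leptons can also exchange further photons with the nuclei.

Bethe, Maximon and Davies summed these exchanges for photoproduction on one nucleus and found a negative correction [3]. For two nuclei moving at the speed of light, the Dirac equation can be solved exactly [4], although the resulting retarded amplitude is not itself the pair amplitude [5,6]. Lee and Milstein regularized this amplitude by screening the Coulomb potential [7]. Their modified propagator was later used to argue that data show higher-order effects [8].

Li, Luo, Tang, Wu and Zha applied that propagator to differential observables [9]. They reported a 20–30% lower cross section, a transverse momentum broadening that peaks near $b=15$ fm, an amplified fourth-order modulation, and the loss of a sign change in the second-order modulation. A recent extension to final-state radiation keeps the prescription and finds an 11–19% suppression of LHC dimuons [10].

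Other work points to much smaller effects. For the total muon-pair cross section, the nuclear size $R$ suppresses the correction by $(Z\alpha/mR)^2$ [11,12]. For back-to-back pairs, the Coulomb phases of the two leptons cancel at leading power [13,14]. The amplitude with two photons from each nucleus was studied in Ref. [15], and power corrections from a single shock wave have been analysed in QCD [16]. To our knowledge, the correction that survives the cancellation has not been calculated for the observables of Ref. [9].

In this paper we calculate it. The shock-wave solution and the leading-power cancellation serve as tools. The new results are the correction itself, Eq. (15), and its consequences for the yield, the broadening and the angular modulations. We treat the nuclei as external fields and take $\gamma\to\infty$ at fixed impact parameter $b$. This describes collisions with $\omega b/\gamma\ll1$, where $\omega$ is the photon energy.

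## 2. Theoretical framework

*Pair distribution.* Let $u=(t-z)/2$ and $v=(t+z)/2$. The fields of nuclei 1 and 2 lie on the planes $u=0$ and $v=0$. A negative lepton crossing nucleus $i$ at transverse position $\mathbf x$ acquires the phase $U_i=e^{i\chi_i(\mathbf x)}$. The corresponding momentum kick is

$$
\mathbf Q_i=\nabla\chi_i=-2Z_i\alpha\int d^2x'\,T_i(\mathbf x')\,\frac{\mathbf x-\mathbf x'}{|\mathbf x-\mathbf x'|^2}. \tag{1}
$$

The thickness functions $T_i$ are normalized to one and their centres are separated by $\mathbf b$. We assume that they are smooth and decrease rapidly beyond the radius $R$.

Away from the two planes, the components with $\alpha_z=\pm1$ obey

$$
i\partial_v\psi_R=D\psi_L,\qquad i\partial_u\psi_L=D\psi_R,\qquad D(\mathbf k)=\sigma_1k_1+\sigma_2k_2+\sigma_3m . \tag{2}
$$

Here $\mathbf k$ is the transverse momentum operator and $D^2=E^2=\mathbf k^2+m^2$. Crossing $u=0$ multiplies $\psi_L$ by $U_1$, and crossing $v=0$ multiplies $\psi_R$ by $U_2$ [4].

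With $\Phi=E(e^{y'}u+e^{-y'}v)$, the free field is

$$
\binom{\psi_R}{\psi_L}=\sqrt{\frac{E}{4\pi}}\int dy'\left[\binom{e^{y'/2}D/E}{e^{-y'/2}}a(y')e^{-i\Phi}+\binom{-e^{y'/2}D/E}{e^{-y'/2}}h(y')e^{i\Phi}\right].
$$

The operator $a$ annihilates a lepton, and $h$ creates an antilepton of transverse momentum $-\mathbf k$. As in Ref. [17], we use boost eigenmodes, $a_\nu=\int dy'\,e^{i\nu y'}a(y')$ and likewise $h_\nu$. On the four half-planes we define

$$
\ell_\pm=\int_0^\infty dv\,v^{-1/2+i\nu}\psi_L(0,\pm v),\qquad r_\pm=\int_0^\infty du\,u^{-1/2-i\nu}\psi_R(\pm u,0).
$$

Inserting the free field gives

$$
\ell_\pm=\frac{\Gamma(\frac12+i\nu)}{\sqrt{4\pi}}E^{-i\nu}f_\pm,\qquad r_\pm=\mp i\,\frac{\Gamma(\frac12-i\nu)}{\Gamma(\frac12+i\nu)}\,B\,\ell_\mp , \tag{3}
$$

where

$$
f_\pm=\lambda^{\pm1}a_\nu+\lambda^{\mp1}h_\nu,\qquad \lambda=e^{\pi\nu/2-i\pi/4},\qquad B=DE^{2i\nu-1}.
$$

The operator $B$ is unitary. The second relation in Eq. (3) propagates the field across the two wedges with $uv<0$. Following the two routes from the past wedge to the future wedge gives $f_\pm^{\rm out}=X_\pm f_\pm^{\rm in}$, with

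$$
X_+=E^{i\nu}U_1B^\dagger U_2BE^{-i\nu},\qquad X_-=E^{i\nu}B^\dagger U_2BU_1E^{-i\nu}. \tag{4}
$$

Since $\lambda^2-\lambda^{-2}=-2i\cosh\pi\nu$, the coefficients of $h^{\rm in}$ in $a^{\rm out}$ and $h^{\rm out}$ are

$$
S_{ah}=\frac{i(X_+-X_-)}{2\cosh\pi\nu},\qquad S_{hh}=\frac{e^{\pi\nu}X_-+e^{-\pi\nu}X_+}{2\cosh\pi\nu}. \tag{5}
$$

The first of these is the retarded amplitude of Ref. [4].

By Wick's theorem, the inclusive two-particle spectrum is the product of the single-particle spectra plus a correlated term. The product is the combinatorial background. The correlated term is the square of $\langle h^{{\rm out}\dagger}a^{\rm out}\rangle$, whose kernel is

$$
C=S_{ah}S_{hh}^\dagger=\frac{i\left[e^{\pi\nu}(V-1)-e^{-\pi\nu}(V^\dagger-1)\right]}{4\cosh^2\pi\nu}, \tag{6}
$$

$$
V=X_+X_-^\dagger=E^{i\nu}\,U_1B^\dagger U_2B\,U_1^\dagger B^\dagger U_2^\dagger B\,E^{-i\nu}. \tag{7}
$$

Let $\mathbf p_\mp$ and $y_\mp$ be the transverse momenta and rapidities of $\ell^\mp$. Define

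$$
\mathbf P=\mathbf p_-+\mathbf p_+,\quad \mathbf p=\tfrac12(\mathbf p_--\mathbf p_+),\quad y=y_--y_+,\quad Y=\tfrac12(y_-+y_+),\quad m_T^2=p^2+m^2 .
$$

A tilde will denote the transform $\int d^2x\,e^{-i\mathbf P\cdot\mathbf x}$. The cross section is $d\sigma=d^2b\,dN$, where

$$
\frac{dN}{dY\,dy\,d^2p\,d^2P}=\frac{{\rm tr}\,\tilde{\mathcal A}^\dagger\tilde{\mathcal A}}{(2\pi)^4},\qquad 
\mathcal A(\mathbf x)=\int\frac{d\nu}{2\pi}\,e^{-i\nu y}\,e^{-i\mathbf k\cdot\mathbf x}\,C\,e^{i\mathbf k\cdot\mathbf x}, \tag{8}
$$

evaluated at $\mathbf k=-\mathbf p_+=\mathbf p-\mathbf P/2$.

The modified propagator comes from $S_{ah}=i(V-1)X_-/(2\cosh\pi\nu)$, and at leading power $X_-=U_1U_2$. If the incoming hole is identified with the detected antilepton, this phase remains in the amplitude and distorts the $\mathbf P$ distribution. In Eq. (6) it is removed by $S_{hh}^\dagger$, which describes the scattering of the antilepton.

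*Expansion at large $m_T$.* Set $R=1$, and hold $b$ and $Z_i\alpha$ fixed. On a function $e^{i\mathbf k\cdot\mathbf x}f(\mathbf x)$, each multiplier $M=B,B^\dagger,E^{\pm i\nu}$ acts as $M(\mathbf k-i\nabla)$. Its Taylor polynomial $M_l$ of degree $l$ about $\mathbf k$ satisfies

$$
|M(\mathbf k+\boldsymbol\kappa)-M_l(\mathbf k;\boldsymbol\kappa)|\le C_l\,(1+|\nu|)^{l+1}\left(\frac{|\boldsymbol\kappa|}{E(\mathbf k)}\right)^{l+1} \tag{9}
$$

for all $\boldsymbol\kappa$, uniformly in $m$. For $|\boldsymbol\kappa|\le E/2$ this is Taylor's theorem. For larger $|\boldsymbol\kappa|$ it follows from $|M|=1$.

Apply $V$ or $V^\dagger$ to $e^{i\mathbf k\cdot\mathbf x}$. Replace the multipliers by Taylor polynomials from right to left, keeping at most $n_*\ge2$ derivatives in total.

Each discarded piece involves a function with $n_*+1$ derivatives acting on the phases. By Eq. (1), this function and its derivatives fall at least as fast as $|\mathbf x|^{-n_*-1}$, so it lies in every Sobolev space $H^j$. By Eq. (9) and Plancherel's theorem, the piece is $O\big((1+|\nu|)^{n_*+1}E^{-n_*-1}\big)$ in $H^j$. The operators to its left are bounded on $H^j$. The factor $1/\cosh\pi\nu$ in $C$ makes the bound square-integrable in $\nu$, and hence in $y$.

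In the retained terms every $U_i$ cancels against a $U_i^\dagger$. We restrict to $P\le m_T$, so that $E(\mathbf k)\ge m_T/2$, and re-expand the coefficients about $\mathbf k=\mathbf p$, with $\mathbf P$ acting as $-i\nabla$. This gives

$$
\mathcal A=\mathcal A_2+\dots+\mathcal A_{n_*}+O(m_T^{-n_*-1}). \tag{10}
$$

The error is bounded in mean square over the momenta and $y$, with any polynomial weight in $P$. Each $\mathcal A_n=O(m_T^{-n})$ is a polynomial in derivatives of $\chi_1$ and $\chi_2$, with exactly $n$ derivatives in every monomial. We need four properties.

(a) Every monomial contains both nuclei, because $V=1$ when either phase is constant. Its degree in the charges therefore lies between 2 and $n$.

(b) Since $B(-\mathbf k)=\sigma_3B(\mathbf k)\sigma_3$, we have $\mathcal A_n(-\mathbf p)=(-1)^n\sigma_3\mathcal A_n(\mathbf p)\sigma_3$.

(c) The terms of degree 2 are the expansion of the full Born amplitude, with an error of the same order. Indeed, the Born part of $V-1$ is $-E^{i\nu}[\chi_1,B^\dagger\chi_2B]E^{-i\nu}$. Its vertex vanishes when either photon momentum $\boldsymbol\kappa_i$ vanishes. The Taylor remainder of the vertex is thus $O\big(\kappa_1\kappa_2(\kappa_1+\kappa_2)^{n_*-1}m_T^{-n_*-1}\big)$, which is integrable against the propagators $\tilde T_i/\kappa_i^2$.

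(d) The terms of degree $n$ in $\mathcal A_n$ contain only first derivatives. They can therefore be computed with constant kicks.

*Constant kicks.* For constant $\mathbf Q_i$, each $U_i$ is a momentum shift. Let the subscripts $0,1,2,12$ denote the arguments $\mathbf p$, $\mathbf p-\mathbf Q_1$, $\mathbf p-\mathbf Q_2$ and $\mathbf p-\mathbf Q_1-\mathbf Q_2$. Equation (7) becomes

$$
V=\frac{D_1D_{12}D_2D_0}{E_1E_{12}E_2E_0}\left(\frac{E_0E_{12}}{E_1E_2}\right)^{2i\nu}.
$$

Write $\hat Q_i=\boldsymbol\sigma\cdot\mathbf Q_i$. From $D_1=D_{12}+\hat Q_2$ and $D_2=D_{12}+\hat Q_1$ we obtain

$$
D_1D_{12}^{-1}D_2D_0^{-1}=1+W,\qquad W=\hat Q_2D_{12}^{-1}\hat Q_1D_0^{-1}.
$$

This matrix is a real quaternion, that is, a real combination of $1$ and the $i\sigma_a$. Define

$$
\zeta=\ln(1+W)=\zeta_0+i\boldsymbol\zeta\cdot\boldsymbol\sigma,\qquad \zeta_0=\ln\frac{E_1E_2}{E_0E_{12}}. \tag{11}
$$

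Then $V=e^K$ with $K=i\boldsymbol\zeta\cdot\boldsymbol\sigma-2i\nu\zeta_0$, and

$$
C=\frac{iK}{2\cosh\pi\nu}+\frac{i\sinh\pi\nu}{4\cosh^2\pi\nu}K^2+O(K^3).
$$

Put $s={\rm sech}(y/2)$ and $\tau=\tanh(y/2)$. Using $\int d\nu\,e^{-i\nu y}/\cosh\pi\nu=s$, we find

$$
\mathcal A=\frac{is}{4\pi}\left(i\boldsymbol\zeta\cdot\boldsymbol\sigma-\tau\zeta_0\right)+\mathcal A'+O(Q^6). \tag{12}
$$

The term $\mathcal A'$ comes from $K^2$ and starts at order $Q^4$. It equals $(i\boldsymbol\zeta\cdot\boldsymbol\sigma+2\zeta_0\partial_y)^2$ acting on a real function of $y$, so it is a real quaternion. The first term is $i$ times a real quaternion.

With $\hat S=\hat Q_1+\hat Q_2$, the homogeneous parts of $\zeta$ are

$$
\begin{aligned}
\zeta^{(2)}&=\hat Q_2D_0^{-1}\hat Q_1D_0^{-1},\\
\zeta^{(3)}&=\hat Q_2D_0^{-1}\hat SD_0^{-1}\hat Q_1D_0^{-1},\\
\zeta^{(4)}&=\hat Q_2D_0^{-1}(\hat SD_0^{-1})^2\hat Q_1D_0^{-1}-\tfrac12\big(\zeta^{(2)}\big)^2 .
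\end{aligned} \tag{13}
$$

From now on they are evaluated with the actual kicks $\mathbf Q_i(\mathbf x)$. For two quaternion fields we write $\langle f,f'\rangle=\tau^2\tilde f_0^*\tilde f_0'+\tilde{\mathbf f}^*\cdot\tilde{\mathbf f}'$.

*The Coulomb correction.* Let $g(\mathbf p,\mathbf P,y)$ be a weight that is bounded by a polynomial in $PR$ and supported in $m_T\ge m_0$, $P\le m_T$. Assume that it is separately even in $\mathbf p$, $\mathbf P$ and $y$. This class covers the yield, $\langle P^2\rangle$ and the even angular harmonics.

Let $N[g]$ be the integral of Eq. (8) against $g$ at fixed $Y$, and let $N_B[g]$ be its full lowest-order value. With $\epsilon=1/(m_0R)$, the Born yield is of order $\epsilon^2$. Our main result is

$$
N[g]-N_B[g]=\int dy\,d^2p\,d^2P\;g\,\Delta+O(\epsilon^6), \tag{14}
$$

$$
\boxed{\;\Delta=\frac{s^2}{128\pi^6}\Big[\langle\zeta^{(3)},\zeta^{(3)}\rangle+2\,{\rm Re}\,\langle\zeta^{(2)},\zeta^{(4)}\rangle\Big].\;} \tag{15}
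$$

The displayed term is of order $\epsilon^4$. The constant in the error depends on $Z_i\alpha$, $b/R$, the profiles and the bound on $g$, but not on the lepton mass.

To derive this, insert Eq. (10) with $n_*=5$ into Eq. (8). A product with $n$ derivatives contributes at order $\epsilon^{n-2}$. By the Cauchy–Schwarz inequality, all remainders contribute $O(\epsilon^6)$. The other terms are as follows.

- The products with $n=5$ and $n=7$ are odd in $\mathbf p$ by (b), and drop out.
- The product with $n=4$, and the part of $n=6$ that has degree 4 in the charges, cancel against $N_B$ by (a) and (c).
- Charge conjugation maps $(Z_1,Z_2,\mathbf p,y)$ to $(-Z_1,-Z_2,-\mathbf p,-y)$. Hence $N[g]$ is even under reversal of both charges, and the part of degree 5 drops out.
- The part with $n=6$ and degree 6 is given by Eqs. (12) and (13), because of (d).

In the last part, the interference of $\mathcal A'$ with the leading term is a sum of expressions ${\rm Im}(\tilde f^*\tilde f')$ with real functions $f$ and $f'$. It is odd in $\mathbf P$ and also drops out. What remains is Eq. (15).

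## 3. Results

We consider the fiducial regions of Ref. [9], with lepton momentum thresholds of 0.2, 0.5 and 4 GeV. Cuts on the individual leptons differ from cuts on $p$ by terms of relative size $P/p$, which do not affect the leading correction. We therefore use acceptances that depend on $p$ and $|y|$.

For $m\ll p$, represent the kicks by complex numbers $q_i=Q_{i,x}+iQ_{i,y}$, and $\mathbf p$ by $pe^{i\phi_p}$. Then $\zeta={\rm diag}(\Lambda^*,\Lambda)$, with

$$
\Lambda=\sum_{n\ge2}\frac{G_n\,e^{-in\phi_p}}{p^n},\qquad G_n=\frac{(q_1+q_2)^n-q_1^n-q_2^n}{n}. \tag{16}
$$

In particular, $G_2=q_1q_2$ and $G_3=q_1q_2(q_1+q_2)$. Let a prime denote the argument $-\mathbf P$. Using $1+\tau^2=s^2\cosh y$, we get

$$
\langle\zeta,\zeta\rangle=\frac{s^2}{4}\left[\cosh y\,\big(|\tilde\Lambda|^2+|\tilde\Lambda'|^2\big)-2\,{\rm Re}\,\tilde\Lambda\tilde\Lambda'\right].
$$

The leading Born distribution is therefore

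$$
\frac{s^4}{512\pi^6p^4}\Big\{\cosh y\,\big(|\tilde G_2|^2+|\tilde G_2'|^2\big)-2\,{\rm Re}\big[e^{-4i\phi_p}\tilde G_2\tilde G_2'\big]\Big\}. \tag{17}
$$

Its integral over $\mathbf P$, averaged over $\phi_p$, is the standard equivalent-photon result. The correction (15) becomes

$$
\begin{aligned}
\Delta=\frac{s^4}{512\pi^6p^6}\Big\{&\cosh y\,\Big(|\tilde G_3|^2+|\tilde G_3'|^2+2\,{\rm Re}\big[e^{-2i\phi_p}(\tilde G_2^*\tilde G_4+\tilde G_2'^*\tilde G_4')\big]\Big)\\
&-2\,{\rm Re}\big[e^{-6i\phi_p}(\tilde G_3\tilde G_3'+\tilde G_2\tilde G_4'+\tilde G_4\tilde G_2')\big]\Big\}.
\end{aligned} \tag{18}
$$

*Cross section.* Let $\|\cdot\|$ be the $L^2$ norm in $\mathbf x$. Averaging Eqs. (17) and (18) over $\phi_p$ and integrating over $\mathbf P$ gives

$$
\delta\equiv\frac{N-N_B}{N_B}=\frac{\|G_3\|^2}{p^2\|G_2\|^2}
=\frac{1}{p^2}\,\frac{\int d^2x\;Q_1^2Q_2^2\,|\mathbf Q_1+\mathbf Q_2|^2}{\int d^2x\;Q_1^2Q_2^2}. \tag{19}
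$$

This is positive at every impact parameter and for every nuclear profile. In a finite bin, $1/p^2$ is replaced by its Born average. Here and in Eqs. (22), (24) and (25), the errors are $O(\epsilon^4)$ and $O(\epsilon^2m^2/p^2)$.

For general mass, define

$$
\mu=m^2/m_T^2,\quad \xi=1-\mu,\quad \Pi=Q_1^2Q_2^2,\quad \Sigma=Q_1^2+Q_2^2,\quad c=\mathbf Q_1\cdot\mathbf Q_2 .
$$

By Plancherel's theorem we need the azimuthal average of $|\zeta|^2-s^2\zeta_0^2$. For the algebra, set $m_T=1$ and measure the phases of $q_i$ from the direction of $\mathbf p$.

The quaternion norm is multiplicative, so $|\zeta|^2=\Pi\,E_{12}^{-2}\,[1-\zeta_0^{(2)}+O(Q^3)]$. For $\zeta_0$, write $[\![f]\!]=f(q_1+q_2)-f(q_1)-f(q_2)$. Equation (11) reads $\zeta_0=-\frac12[\![\ln(1-2\sqrt\xi\,{\rm Re}\,q+|q|^2)]\!]$, which gives

$$
\begin{aligned}
\zeta_0^{(2)}&=\xi\,{\rm Re}\,G_2-\mu c,\\
\zeta_0^{(3)}&=\xi^{3/2}\,{\rm Re}\,G_3-\xi^{1/2}\mu\,{\rm Re}\,H,\\
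\zeta_0^{(4)}&=\xi^2\,{\rm Re}\,G_4-\xi\mu\,{\rm Re}\,J-\tfrac14\mu(3\xi-1)I .
\end{aligned}
$$

Here $H=[\![q|q|^2]\!]$, $J=[\![q^2|q|^2]\!]$ and $I=[\![|q|^4]\!]$. The combinations that survive the average are

$$
\begin{aligned}
|G_3|^2&=\Pi(\Sigma+2c), & |H|^2&=\Pi\Sigma+10\Pi c+8\Sigma c^2+8c^3,\\
I&=2\Pi+4\Sigma c+4c^2, & {\rm Re}(G_2^*J)&=2\Pi\Sigma+6\Pi c+2\Sigma c^2 .
\end{aligned}
$$

Restoring $m_T$, the leading Born term and its Coulomb correction are

$$
\frac{dN}{dY\,dy\,d^2p}=\frac{s^2}{32\pi^4m_T^4}\int d^2x\left\{\Pi-s^2\Big(\frac{\xi^2}{2}\Pi+\mu^2c^2\Big)+\frac{F_0-s^2F_1}{m_T^2}\right\}, \tag{20}
$$

where

$$
\begin{aligned}
F_0&=\Pi\,\big[(1-2\mu)\Sigma+(2-3\mu)c\big],\\
F_1&=\tfrac12(1-6\xi\mu)\,\Sigma\,(\xi\Pi-4\mu c^2)+(\xi^3-6\xi^2\mu+7\xi\mu^2-\mu^3)\,\Pi c+2\mu^2(4\xi-\mu)\,c^3 .
\end{aligned} \tag{21}
$$

The power corrections to the Born term belong to $N_B$ and are not displayed.

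Equation (20) can be checked against photoproduction of heavy leptons on one nucleus. Keep the terms quadratic in $\mathbf Q_2$ and average over its direction. Then integrate with $\int s^2dy=4$, $\int s^4dy=8/3$ and $d^2p/m_T^4=\pi\,d\mu/m^2$. The result is proportional to

$$
\frac{28}{9}Q_1^2-\frac{8}{15}\frac{Q_1^4}{m^2}=\frac{28}{9}Q_1^2\left(1-\frac{6}{35}\frac{Q_1^2}{m^2}\right).
$$

The independent dipole formula for that process [18] is proportional to

$$
\int d^2r\,\big[\tfrac23K_1^2(mr)+K_0^2(mr)\big]\,(1-\cos\mathbf r\cdot\mathbf Q_1).
$$

The moments of the bracket at $m=1$ are $7/9$ for $r^3dr$ and $32/15$ for $r^5dr$. They give the same coefficient, $-\frac1{16}\cdot\frac{32}{15}\cdot\frac97=-\frac{6}{35}$. The familiar negative correction [11] thus comes from $p\lesssim m$, while the tail at large $p$ is enhanced.

*Transverse momentum broadening.* Weighting Eqs. (17) and (18) with $P^2$ gives, for light leptons,

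$$
\rho\equiv\sqrt{\frac{\langle P^2\rangle}{\langle P^2\rangle_B}}-1=\frac{1}{2p^2}\left[\frac{\|\nabla G_3\|^2}{\|\nabla G_2\|^2}-\frac{\|G_3\|^2}{\|G_2\|^2}\right]. \tag{22}
$$

These norms are elementary for two uniformly charged discs of radius $R$. They involve only $\mathbf Q_i$ and its first derivatives, so the discs may be regarded as limits of smooth profiles.

Let $Q_0=2Z\alpha/R$, use units $R=Q_0=1$, and let $w$ be the complex transverse coordinate. A disc at the origin has $q=-w$ inside and $q=-1/\bar w$ outside. At $b=0$ we only need $\|q^n\|^2=2\pi n/(n^2-1)$ and $\|\nabla q^n\|^2=4\pi n$.

For $\beta=b^2/R^2\ge4$, the integrals inside the first disc follow term by term from $q_2=\sum_{j\ge0}\bar w^j/b^{j+1}$. The second disc contributes equally. Outside both discs, $G_2$ is antiholomorphic and $G_3=\partial_{\bar w}G_2$. That region contributes $2\pi\beta^{-1}\ln(\beta-1)$ to $\|G_2\|^2$ and, by Stokes' theorem, $2\pi\beta^{-1}[1-(\beta-1)^{-2}]$ to $\|G_3\|^2$. It does not contribute to $\|\nabla G_n\|^2=4\|\partial_wG_n\|^2$. With $L=\ln[\beta/(\beta-1)]$, the totals are

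$$
\begin{aligned}
\|G_2\|^2&=2\pi\left[\frac{\ln(\beta-1)}{\beta}+\beta L-1\right],\\
\|G_3\|^2&=2\pi\left[(\beta^2+4\beta+1)L-\beta-\frac92-\frac{2}{\beta-1}\right],\\
\|\nabla G_2\|^2&=8\pi L,\\
\|\nabla G_3\|^2&=8\pi\left[4(\beta+1)L-4-\frac{5}{\beta-1}+\frac{\beta}{(\beta-1)^2}\right].
\end{aligned} \tag{23}
$$

**Table 1.** Coulomb corrections for two discs, in units of $Q_0^2/p^2$.

| | $b=0$ | $b=2R$ | $b=4R$ |
|---|---|---|---|
| Yield, $\delta$ | $9/4$ | 0.77 | 0.41 |
| Broadening, $\rho$ | $15/8$ | 0.54 | 0.77 |

The broadening is smaller at $b=2R$ than at $b=0$ or $b=4R$, in contrast to the peak near 15 fm reported in Ref. [9]. Between the nuclei, the two kicks oppose each other.

To set the scale, we match the mean-square transverse radius of the disc to the measured charge radius [19]. This gives $R=6.28$ fm and $Q_0=36$ MeV for gold, and $R=6.35$ fm and $Q_0=37$ MeV for lead. Table 2 lists the corrections at the momentum thresholds, where they are largest. At midrapidity and at the lower ends of the mass windows, $\omega b/\gamma$ is about 0.12, 0.01 and 0.10 for the three rows.

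**Table 2.** Leading Coulomb corrections at $b=2R$ in the disc model.

| Process | $p$ (GeV) | $\delta$ | $\rho$ |
|---|---|---|---|
| $e^+e^-$, Au+Au 200 GeV | 0.2 | $+2.5\%$ | $+1.8\%$ |
| $e^+e^-$, Pb+Pb 5.02 TeV | 0.5 | $+0.42\%$ | $+0.30\%$ |
| $\mu^+\mu^-$, Pb+Pb 5.02 TeV | 4 | $+7\times10^{-5}$ | $+5\times10^{-5}$ |

*Angular modulations.* The linear polarization of the photons produces the harmonics $A_{n\phi}=2\langle\cos n\phi\rangle$, where $\phi=\phi_p-\phi_P$ [20]. Equation (18) contains only the harmonics 0, 2 and 6 in $\phi_p$. The numerator of $A_{4\phi}$ is therefore unchanged, and

$$
A_{4\phi}=(1-\delta)\,A_{4\phi}^{B}. \tag{24}
$$

Multiphoton exchange dilutes the fourth-order modulation by the same fraction by which it raises the yield. The product of the yield and $A_{4\phi}$ has no Coulomb correction at this order, for any nuclear profile. The second-order modulation is shifted by

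$$
A_{2\phi}-A_{2\phi}^{B}=\frac{2}{p^2}\,\frac{{\rm Re}\int d^2P\;e^{-2i\phi_P}\,\tilde G_2^*\tilde G_4}{\int d^2P\;|\tilde G_2|^2}. \tag{25}
$$

For massive leptons, the shifts of both harmonics follow from Eqs. (13) and (15). They scale as $Q_0^2/m_T^2$, which is about $7\times10^{-5}$ for tau pairs with $p=4$ GeV. A sign change of the leading Born $A_{2\phi}$ as a function of $b$ therefore persists for small $\epsilon$.

The same expansion also gives an observable that vanishes at lowest order. For the weight $\mathbf p/p$, property (b) and charge conjugation leave only products with odd $n$ and odd degree. For light leptons, the product with $n=5$ follows from Eq. (16) and gives

$$
\left\langle\frac{\mathbf p}{p}\right\rangle=\frac1p\,\frac{\int d^2x\;Q_1^2Q_2^2\,(\mathbf Q_1+\mathbf Q_2)}{\int d^2x\;Q_1^2Q_2^2}+O(\epsilon^3). \tag{26}
$$

This charge asymmetry points along $\mathbf b$ and is linear in $Z\alpha/(pR)$. It vanishes by symmetry for identical nuclei. Measuring it would require an asymmetric system and the direction of the impact parameter.

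## 4. Summary

We have derived the first non-vanishing Coulomb correction to the differential Breit–Wheeler distribution at fixed impact parameter, including multiple exchange with both nuclei. It is given by Eq. (15) for any lepton mass, and its relative size is $(Z\alpha)^2/(m_TR)^2$. The remainder is smaller by two further powers of $1/(m_TR)$, although we have not evaluated its constant.

For light leptons, the yield rises by the mean squared total kick divided by $p^2$, and the fourth-order modulation falls by the same fraction. The broadening is given by Eq. (22), and its impact-parameter dependence is explicit for non-overlapping discs. The large, momentum-independent changes obtained with the modified propagator are absent from the pair distribution of the shock-wave theory on which that propagator is based.

The calculation does not cover $b\gtrsim\gamma/\omega$, so it does not by itself give cross sections integrated over all impact parameters. It also omits real-photon radiation and, in overlapping collisions, the produced medium. Among the fiducial regions considered, only the low-momentum pairs at RHIC have a Coulomb correction at the percent level in grazing collisions.
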